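\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cd}{\mathcal D}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\setminus}

\title{Brownian Motion on continua of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Brownian motion on every continuum of finite length $L$, characterise it by two metric inequalities, and show that its expected cover time is at most $5L^2/4$, which is optimal. We also extend the construction to geodesic continua of infinite length.
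\end{abstract}

\section{Introduction}

The purpose of this paper is to show that finite length is all that a continuum needs in order to carry a canonical Brownian motion.

Call an open subset of a space an \emph{edge} if it is homeomorphic to $(0,1)$ and its closure is an arc. The space is \emph{graph-like} if removing some family of disjoint edges leaves a totally disconnected set. Georgakopoulos and Kolesko \cite{GK} obtained Brownian motion on a graph-like continuum of finite length $L$ as a limit of Brownian motions on finite graphs, and bounded its expected cover time by $20L^2$. They suspected that their process is unique in a stronger sense, and they proposed a time change as a way of handling infinite length. We remove the graph-like hypothesis, prove a uniqueness theorem, find the best constant, and determine when their proposal works on a geodesic continuum.

Finite length is far from implying that a space is graph-like. For instance, attach an arc of length $2^{-j}$ to the $j$th rational of $[0,1]$, as in \cite[\S 8]{gl}. If we also glue the free end of this arc to a point of $[0,1]$ within distance $2^{-j}$ of the first, then the space is not a tree either. In both cases a path can travel along the whole base interval without meeting an edge, whereas the arguments of \cite{GK} rely on every long journey crossing one.

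\medskip
By a \emph{continuum} we mean a compact, connected metric space $(X,d)$ with more than one point. Its \emph{length} is $\Hm(X)$, where $\Hm$ is the 1-dimensional Hausdorff measure. If the length is finite, then replacing $d$ by the intrinsic metric makes $X$ geodesic and changes neither the topology nor $\Hm$ (Section~\ref{seclen}). We always make this replacement.

Let $X$ be geodesic, and let $G_n\subseteq X$ be finite connected graphs, with intrinsic metrics $d_n$. We call $(G_n)$ a \emph{metric approximation} of $X$ if $G_n\to X$ in the Hausdorff distance and $\sup_{G_n\times G_n}(d_n-d)\to0$. Such sequences always exist. For graph-like continua of finite length they include the graph approximations of \cite{GK} (Section~\ref{secapp}). We say that Markov processes $B_n$ on $G_n$ \emph{converge} to a Markov process $B$ on $X$ if, whenever $o_n\in G_n$ and $o_n\to o$ along a subsequence, the law of $B_n$ from $o_n$ tends weakly along that subsequence to the law of $B$ from $o$. The path space is $C([0,\infty),X)$, with locally uniform convergence.

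\begin{theorem}\label{thmain}
Every continuum $X$ of finite length carries a Feller, hence strong Markov, process $B$ with continuous paths that is reversible with respect to $\Hm$, behaves like standard Brownian motion inside every edge, and has the following property. For any sequence $(G_n)$ of finite connected graphs in $X$, standard Brownian motion on $G_n$ converges to $B$ if and only if $(G_n)$ is a metric approximation.
\end{theorem}

Graphs that are not contained in $X$ may be used too, provided their lengths converge to that of $X$ (Proposition~\ref{GH}).

Reversibility and the behaviour inside edges do not determine $B$, even on a graph-like space (Example~\ref{cantor}). What does determine it is that it is neither too fast nor too slow. Write $T_y$ for the hitting time of $y$.

\begin{theorem}\label{thuniq}
Let $X$ be a continuum of length $L<\infty$, and let $\pi=\Hm/L$. Let $Y$ be a strong Markov process on $X$, defined for every starting point, that has continuous paths and is reversible with respect to $\pi$. Then $Y$ has the law of $B$ if and only if
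\begin{enumerate}[(a)]
\item $\Ex_\pi\big[(f(Y_t)-f(Y_0))^2\big]\le t$ for all $t>0$ and all 1-Lipschitz $f:X\to\R$, and
\item $\Ex_xT_y+\Ex_yT_x\le 2L\,d(x,y)$ for all $x,y\in X$.
\end{enumerate}
\end{theorem}

Our next result gives the optimal bound on the \emph{cover time} $\tau=\sup_{y\in X}T_y$.

\begin{theorem}\label{thcov}
Let $X$ be a continuum of length $L<\infty$, and let $o\in X$. Then $\Ex_o\tau\le\frac54L^2$, with equality if and only if $X$ is an arc with midpoint $o$. Moreover, for every metric approximation $(G_n)$, the cover time of $G_n$ from $o_n\to o$ converges to $\tau$ in distribution and with all its moments.
\end{theorem}

Finally, let the length be arbitrary. We will see that the effective resistances in any metric approximation converge to a pseudo-metric $R$ that depends only on $X$. Let $q:X\to\widehat X$ be the quotient map identifying points at $R$-distance 0.

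\begin{theorem}\label{thinf}
Let $X$ be any geodesic continuum, and $(G_n)$ a metric approximation of $X$.
\begin{enumerate}[(i)]
\item If $B_n$ is standard Brownian motion on $G_n$, then $q\circ B_n$ converges to a Feller process on $\widehat X$ with continuous paths, which does not depend on $(G_n)$. If $X$ is graph-like or an $\R$-tree, then $\widehat X=X$.
\item Let $\mu$ be a finite measure with support $X$, and run $B_n$ with speed measure $\mu_n$, where $\mu_n$ is finite, has support $G_n$, and tends weakly to $\mu$. Then $q\circ B_n$ converges to such a process, which depends only on $X$ and $\mu$. The $B_n$ themselves converge if and only if $\widehat X=X$.
\item If $\Hm(X)=\infty$, then there is $p\in X$ such that $q(p)$ is absorbing for the process in (i). There is also a metric approximation along which the only possible weak limit of standard Brownian motion from $p$ is the constant path.
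\end{enumerate}
\end{theorem}

Thus a geodesic continuum has finite length exactly when its metric approximations have a common limit process without absorbing points. Part (i) is consistent with the warning in \cite[\S 9]{GK} that the limit may depend on the approximation: when the length is infinite, the approximations used there need not respect distances.

\medskip
Brownian motion on trees was constructed in \cite{KigDen,AEW}, and an invariance principle for trees appears in \cite{ALW}. More generally, Kigami's theory \cite{KigRes} attaches a process to a compact resistance space with a finite measure of full support, and Croydon \cite{Cro} proved that these processes converge when the resistance metrics and the measures do. Convergence of resistances was proved in \cite{gl} for graph-like continua of finite length, so these results together reprove the convergence theorem of \cite{GK}. We obtain convergence of resistances on every geodesic continuum. To pass to the processes we use a direct variational argument, in the spirit of Mosco convergence \cite{KS}, because we must allow measures that are infinite near some points.

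For finite graphs, the bound $2L^2$ used in \cite{GK} comes from \cite{GW}. The constant $5/4$ for vertex cover times of finite graphs is due to Feige \cite{Fei}, and the bound in Theorem~\ref{thcov} rests on his spanning tree inequality. Convergence of cover times does not follow from convergence of the processes; see \cite{ACMM} for the case of the continuum random tree.

\medskip
Section~\ref{prel} collects the tools, and Section~\ref{secapp} discusses metric approximations. The limit process is constructed in Section~\ref{secex}. We compute its hitting times and finish the proof of Theorem~\ref{thmain} in Section~\ref{sechit}. Theorems~\ref{thuniq}, \ref{thcov} and~\ref{thinf} are proved in Sections~\ref{secuniq}, \ref{seccov} and~\ref{further} respectively.

\section{Preliminaries}\label{prel}

\subsection{Continua and their length}\label{seclen}

We write $N_r(A)$ for the open $r$-neighbourhood of a set or point $A$, and $\ell(A)=\Hm(A)$ when $A$ is an arc or a graph. A \emph{graph} is a finite connected 1-complex whose edges have finite length.

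\begin{lemma}[{see \cite[Theorem 2.9 and \S 4]{AO}}]\label{golab}
If compact connected subsets $C_n$ of a metric space converge to a compact set $C$ in the Hausdorff distance, then $\Hm(C)\le\liminf\Hm(C_n)$ (Go\l\k{a}b's theorem). Every continuum of finite length is a Lipschitz image of $[0,1]$.
\end{lemma}

The next lemma exhausts the length of a space by graphs. The covering argument is that of \cite[\S 2]{AO}.

\begin{lemma}\label{grow}
Let $X$ be a geodesic continuum, let $D_0\subseteq X$ be a graph or a point, and let $a\in D_0$. Let $(x_k)$ be a dense sequence in an open set $U$. Obtain $D_k$ from $D_{k-1}$ by adding a geodesic from $x_k$ to $a$, stopped at its first point in $D_{k-1}$. Then $\Hm(D_k\cap U)\to\Hm(U)$.
\end{lemma}
\begin{proof}
Let $D=\bigcup D_k$. We may assume that $\Hm(D\cap U)<\infty$. Consider a ball $N_r(x)\subseteq U\sm D_k$. The connected set $D$ has points arbitrarily close to $x$ and points outside the ball. So the 1-Lipschitz function $d(x,\cdot)$ maps $D\cap N_r(x)$ onto a superset of $(0,r)$, and $\Hm(D\cap N_r(x))\ge r$. By the $5r$-covering lemma, there are disjoint balls of this kind, with radii as small as we wish, whose fivefold enlargements cover $U\sm D_k$. Hence $\Hm(U\sm D_k)\le10\,\Hm(D\cap U\sm D_k)\to0$.
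\end{proof}

In particular, for every open subset $U$ of a geodesic continuum,
\begin{equation}\label{arcs}
\Hm(U)=\sup\sum_i d(a_i,b_i),
\end{equation}
the supremum being over finite families of disjoint $a_i$--$b_i$ arcs of finite length in $U$.

Now let $(X,d)$ be any continuum of finite length, and let $\rho\ge d$ be its intrinsic metric. The parametrisation of Lemma~\ref{golab} is also Lipschitz for $\rho$. So $(X,\rho)$ is a compact length space, hence geodesic, and the identity is a homeomorphism. Arcs have the same length in both metrics, so \eqref{arcs} gives $\Hm_\rho(X)\le\Hm_d(X)$. As $\Hm_d\le\Hm_\rho$, the two measures coincide. From now on $X$ is a geodesic continuum.

\subsection{Brownian motion on metric graphs}\label{secgraph}

Let $G$ be a graph, and $\nu$ a finite measure with support $G$. Put $\ce_G(u)=\int_G|u'|^2d\Hm$ for continuous $u$ that belong to $H^1$ on each edge, and $\ce_G(u)=\infty$ for other continuous $u$. Brownian motion on $G$ with \emph{speed measure} $\nu$ is the Feller process with continuous paths whose Dirichlet form is $\frac12\ce_G$ on $L^2(\nu)$. The choice $\nu=\Hm|_G$ gives \emph{standard} Brownian motion, and the others are its time changes \cite[\S 6.2]{FOT}. We denote resolvents by $K_\lambda$. For $f\in C(G)$, the function $\lambda K_\lambda f$ is the minimiser of
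\begin{equation}\label{var}
u\mapsto\ce_G(u)+2\lambda\int(u-f)^2d\nu .
\end{equation}

\subsection{Weak convergence of Feller processes}

We will obtain limits of processes from the Trotter--Kurtz theorem, in the following form.

\begin{lemma}\label{TK}
Let $B_n$ be Feller processes with continuous paths on compact metric spaces $G_n$, with resolvents $K^n_\lambda$. Let $\eta_n$ be continuous maps from $G_n$ to a compact metric space $S$, whose images tend to $S$ in the Hausdorff distance. Suppose that for every $f$ in a dense subspace of $C(S)$ there are $K_\lambda f\in C(S)$, $\lambda>0$, such that
$$\lim_n\|K^n_\lambda(f\circ\eta_n)-(K_\lambda f)\circ\eta_n\|_\infty=0\quad\text{and}\quad\lim_{\lambda\to\infty}\|\lambda K_\lambda f-f\|_\infty=0 .$$
Then $(K_\lambda)$ extends to the resolvent of a Feller process $B$ on $S$ with continuous paths, and $\eta_n\circ B_n$ from $o_n$ tends weakly to $B$ from $o$ whenever $\eta_n(o_n)\to o$.
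\end{lemma}
\begin{proof}
The $\lambda K^n_\lambda$ are contractions, so both limits extend to all of $C(S)$. Linearity, positivity, $\lambda K_\lambda1=1$ and the resolvent equation pass to the limit. The Hille--Yosida theorem then yields a Feller semigroup. By \cite[Theorems 1.6.1 and 4.2.11]{EK}, the semigroups converge, and the processes converge in the Skorokhod topology. The continuous paths form a closed set, on which that topology is the locally uniform one.
\end{proof}

\section{Metric approximations}\label{secapp}

Two geodesics can intersect in a Cantor set, so a little care is needed to find graphs in $X$.

\begin{lemma}\label{appex}
Every geodesic continuum has a metric approximation, all of whose members contain a prescribed point.
\end{lemma}
\begin{proof}
Fix $0<\eps<1$. Let $G\subseteq X$ be a finite 1-complex of finite length, possibly disconnected, and let $a,b\in G$ be distinct. We claim that there is an $a$--$b$ arc $P$ of length at most $d(a,b)+\eps^2$ such that $G\cup P$ is again a finite 1-complex.

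Take an $a$--$b$ geodesic $\gamma$, and a closed neighbourhood $N$ of $\gamma\cap G$ in $G$ that has finitely many components and satisfies $\Hm(N\sm\gamma)\le\eps^2$. Call the components of $\gamma\sm G$ \emph{gaps}. Only finitely many gaps have their ends in distinct components of $N$; let $J$ be their union. Assign each point of $\gamma\cap G$ to its component in $N\cup J$, and each gap to the component containing its ends. This partitions $\gamma$ into finitely many closed sets, so only one component occurs. Any $a$--$b$ arc in $N\cup J$ can serve as $P$.

Start with a finite $\eps^2$-net $A$ containing the prescribed point. Add such arcs, one at a time, for all pairs of points of $A$ at distance at most $3\eps$. Let $G$ be the result and $d_G$ its intrinsic metric. Given $a,b\in A$, cut an $a$--$b$ geodesic into $k=\lceil d(a,b)/\eps\rceil$ equal pieces, and move the division points to $A$. This shows that $d_G(a,b)\le d(a,b)+3k\eps^2$. Every point of $G$ is within $d_G$-distance $4\eps$ of $A$. So $G$ is connected and $d_G\le d+O(\eps)$.
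\end{proof}

The main property of metric approximations is that they can follow any arc.

\begin{lemma}\label{shadow}
Let $(G_n)$ be a metric approximation and $\gamma$ an $a$--$b$ arc of finite length. Let $a_n,b_n\in G_n$ tend to $a,b$. Then for large $n$ there are $a_n$--$b_n$ arcs $\gamma_n\subseteq G_n$ with $\limsup\ell(\gamma_n)\le\ell(\gamma)$ and $\sup_{z\in\gamma_n}d(z,\gamma)\to0$.
\end{lemma}
\begin{proof}
Choose $\delta_n\to0$ exceeding $d(a_n,a)$, $d(b_n,b)$, $\sup(d_n-d)$ and the Hausdorff distance from $G_n$ to $X$. Cut $\gamma$ into $k_n=\lceil\delta_n^{-1/2}\rceil$ pieces of equal length. Move each division point to $G_n$ by at most $\delta_n$, using $a_n,b_n$ at the ends. Consecutive points are then joined in $G_n$ by paths of length at most $\ell(\gamma)/k_n+3\delta_n$. Take $\gamma_n$ in the union of these paths.
\end{proof}

We call the $\gamma_n$ \emph{shadows} of $\gamma$. Shadows of disjoint arcs are disjoint for large $n$. Hence \eqref{arcs} gives $\Hm(G_n\cap U)\to\Hm(U)$ for every open $U$. Integrating over level sets, we obtain
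\begin{equation}\label{mass}
\int_{G_n}w\,d\Hm\to\int_Xw\,d\Hm\in[0,\infty]\qquad\text{for every continuous }w\ge0 .
\end{equation}

When the length is finite, metric approximations can be recognised topologically.

\begin{proposition}\label{top}
Let $\Hm(X)<\infty$, and let the graphs $G_n\subseteq X$ tend to $X$ in the Hausdorff distance. Suppose that for all $p\in X$ and $r>0$ there is an open set $O\ni p$ such that, for almost all $n$, the set $G_n\cap O$ lies in a single component of $G_n\cap\overline{N_r(p)}$. Then $(G_n)$ is a metric approximation.
\end{proposition}
\begin{proof}
By compactness, it suffices to show that $\limsup d_n(x_n,y_n)\le d(x,y)$ whenever $x_n\to x$ and $y_n\to y$ along a subsequence. Fix $r>0$ and an $x$--$y$ geodesic $\gamma$. Choose a finite chain of points of $\gamma$ from $x$ to $y$ in which any two consecutive points lie in a common set $O$ belonging to some $p\in\gamma$. Approximating these points in $G_n$, we see that $x_n$ and $y_n$ are joined in $G_n\cap N_{2r}(\gamma)$ for large $n$. Thus $\limsup d_n(x_n,y_n)\le\Hm(N_{2r}(\gamma))$. As $\Hm$ is finite, this tends to $d(x,y)$ as $r\to0$.
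\end{proof}

A graph approximation in the sense of \cite{GK} has the following property: for every finite set $F$ of disjoint edges and every component $C$ of $X\sm\bigcup F$, the set $G_n\cap C$ is non-empty and connected for almost all $n$. In a graph-like continuum,
\begin{equation}\label{basis}
\begin{minipage}{0.85\textwidth}
every point $p$ has arbitrarily small open neighbourhoods whose frontier is a finite set of points lying in edges
\end{minipage}
\end{equation}
\cite[Lemma 2.3]{GK}. Let $F$ consist of short edges around these frontier points. The component $C$ containing $p$ is then a small neighbourhood of $p$. So Proposition~\ref{top} applies to graph approximations, and Theorem~\ref{thmain} contains \cite[Theorem 1.1]{GK}.

\section{Existence}\label{secex}

In this section $X$ has arbitrary length, and $(G_n)$ is a metric approximation. For $f\in C(X)$ define
$$\ce(f)=\sup\sum_i\frac{(f(a_i)-f(b_i))^2}{\ell(\gamma_i)},$$
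where the supremum is over finite families of disjoint $a_i$--$b_i$ arcs $\gamma_i$ of finite length. Let $\cf=\{f\in C(X):\ce(f)<\infty\}$. On a graph the same formula gives $\ce_G$, by F.~Riesz's classical description of $H^1$ on an interval. Hence $\ce_n(f)\le\ce(f)$, where $\ce_n=\ce_{G_n}$ and we suppress restrictions to $G_n$.

It is immediate from the definition that $\cf$ is an algebra containing the constants, that $\ce$ is lower semicontinuous under uniform convergence, and that composing with a 1-Lipschitz map $\R\to\R$ does not increase $\ce$. Moreover,
\begin{equation}\label{holder}
(f(x)-f(y))^2\le\ce(f)\,d(x,y),\qquad \ce(f)\le\Hm(X)\ \text{ if $f$ is 1-Lipschitz}.
\end{equation}
Put $R(x,y)=\sup\{(f(x)-f(y))^2:\ce(f)\le1\}\le d(x,y)$. The same formula on $G_n$ gives its effective resistance $R_n$. For $u_n\in C(G_n)$ and $u\in C(X)$, write $u_n\to u$ if $\sup_{G_n}|u_n-u|\to0$.

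\begin{lemma}\label{gamma}
\begin{enumerate}[(i)]
\item If $\|u_n\|_\infty$ and $\ce_n(u_n)$ are bounded, then a subsequence of $(u_n)$ converges to some $u\in C(X)$.
\item If $u_n\to u$, then $\ce(u)\le\liminf\ce_n(u_n)$. In particular $\ce(f)=\lim\ce_n(f)$, so $\ce$ is a quadratic form on $\cf$.
\item If $x_n,y_n\in G_n$ tend to $x,y$, then $R_n(x_n,y_n)\to R(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(u_n(x)-u_n(y))^2\le\ce_n(u_n)(d(x,y)+o(1))$ uniformly on $G_n$, so (i) follows from the Arzel\`a--Ascoli argument. For (ii), replace each arc in the definition of $\ce(u)$ by its shadow.

For (iii), note that $R_n\ge R$ and that $R$ is continuous, $\sqrt R$ being a pseudo-metric bounded by $\sqrt d$. Conversely, choose $u_n$ with $\ce_n(u_n)\le1$, $u_n(y_n)=0$ and $u_n(x_n)^2=R_n(x_n,y_n)$. By (i) and (ii), every subsequential limit of $R_n(x_n,y_n)$ is at most $R(x,y)$.
\end{proof}

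By (iii), $R$ is itself a pseudo-metric. The quotient $(\widehat X,R)$ is compact, and $\cf$ is a dense subalgebra of $C(\widehat X)$ by the Stone--Weierstrass theorem. If $\cf$ separates points, then $q$ is a homeomorphism and we write $\widehat X=X$. By \eqref{holder}, this is the case when $\Hm(X)<\infty$.

Let $\mu$ be a Borel measure on $X$, possibly infinite, that is positive on non-empty open sets. Call a sequence of finite measures $\mu_n$ with supports $G_n$ \emph{admissible} if $\int w\,d\mu_n\to\int w\,d\mu$ for every continuous $w\ge0$. By \eqref{mass}, the measures $\Hm|_{G_n}$ are admissible for $\Hm$. Every finite $\mu$ has an admissible sequence: push it to $G_n$ by a Borel nearest point map, and add a small multiple of $\Hm|_{G_n}$.

\begin{theorem}\label{exist}
Let $(\mu_n)$ be admissible for $\mu$, and let $B_n$ be Brownian motion on $G_n$ with speed measure $\mu_n$. Then $q\circ B_n$ converges to a Feller process $B^\mu$ on $\widehat X$ with continuous paths. For $f\in\cf$, its resolvent is determined by the fact that $\lambda K_\lambda f$ is the unique minimiser in $\cf$ of
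$$J(u)=\ce(u)+2\lambda\int(u-f)^2d\mu .$$
In particular, $B^\mu$ does not depend on $(G_n)$ or $(\mu_n)$.
\end{theorem}
\begin{proof}
Let $J_n$ be the functional \eqref{var} for $G_n$ and $\mu_n$, and let $u_n=\lambda K^n_\lambda f$ be its minimiser. Then $\|u_n\|_\infty\le\|f\|_\infty$ and $\ce_n(u_n)\le J_n(f)\le\ce(f)$. So every subsequence has a further subsequence along which $u_n\to u$, for some $u\in\cf$.

For each $\eps>0$ we eventually have $(u_n-f)^2\ge(|u-f|-\eps)_+^2$ on $G_n$. Admissibility and monotone convergence give $\int(u-f)^2d\mu\le\liminf\int(u_n-f)^2d\mu_n$. With Lemma~\ref{gamma} we obtain, for every $v\in\cf$,
\begin{equation}\label{chain}
J(u)\le\liminf J_n(u_n)\le\limsup J_n(v)\le J(v).
\end{equation}
Thus $u$ minimises $J$, and $J(u)\le J(f)=\ce(f)<\infty$. By the parallelogram law, two minimisers agree $\mu$-almost everywhere, hence everywhere. So the whole sequence $u_n$ converges to $u$, and we define $\lambda K_\lambda f=u$.

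The functions $\lambda K_\lambda f$, $\lambda>0$, are uniformly bounded and equicontinuous by \eqref{holder}. They satisfy $\int(\lambda K_\lambda f-f)^2d\mu\le\ce(f)/2\lambda$. By Fatou's lemma, their only uniform limit point as $\lambda\to\infty$ is $f$. Now apply Lemma~\ref{TK} with $S=\widehat X$ and $\eta_n=q|_{G_n}$.
\end{proof}

We write $B=B^{\Hm}$.

\begin{corollary}\label{form}
Suppose that $\Hm(X)$ and $\mu(X)$ are finite. Then $B^\mu$ is reversible with respect to $\mu$, and its Dirichlet form is $(\frac12\ce,\cf)$, which is regular and strongly local. If $u\in\cf$ and $w\in C(X)$ satisfy $\ce(u,v)=2\int wv\,d\mu$ for all $v\in\cf$, then
\begin{equation}\label{mart}
u(B^\mu_t)+\int_0^tw(B^\mu_s)\,ds\quad\text{is a martingale.}
\end{equation}
Inside any edge on which $\mu=\Hm$, the process is a standard Brownian motion until it leaves the edge.
\end{corollary}
\begin{proof}
By \eqref{holder}, a Cauchy sequence for $\ce+\|\cdot\|_{L^2(\mu)}^2$ converges uniformly. So $\ce$ is closed, by lower semicontinuity. It is Markovian and regular, and it is strongly local because $\ce(f,g)=\lim\ce_n(f,g)$. By Theorem~\ref{exist}, the $L^2$-resolvent of $\frac12\ce$ agrees with $K_\lambda$ on $\cf$, hence on $C(X)$. This proves the first assertion. The condition on $u$ and $w$ says that $u=K_1(u+w)$, which gives \eqref{mart}.

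Let $u$ be a $C^2$ function with compact support in an edge $e$. By Lemma~\ref{shadow}, almost every $G_n$ contains this support. Hence $\ce(u,v)=\int_eu'v'=-\int_eu''v$, and \eqref{mart} holds with $w=-u''/2$. This is the martingale problem for Brownian motion in $e$.
\end{proof}

\section{Hitting times}\label{sechit}

In Sections~\ref{sechit}--\ref{seccov} we assume that $L=\Hm(X)<\infty$. Let $\mu$ be a finite measure of full support. Call a form $(Q,\cd)$ \emph{tame} if $(\frac12Q,\cd)$ is a regular, strongly local Dirichlet form on $L^2(\mu)$, the domain $\cd$ consists of continuous functions and contains the Lipschitz ones, and \eqref{holder} holds with $Q$ in place of $\ce$. Thus $(\ce,\cf)$ is tame.

We recall some standard facts about potentials; compare \cite{KigRes}. If $Q$ is tame, then $\cd$ modulo constants is a Hilbert space under $Q$. So there is a unique \emph{potential} $v_{xy}\in\cd$ with $v_{xy}(y)=0$ and $Q(v_{xy},f)=f(x)-f(y)$ for all $f\in\cd$. Put
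$$R_Q(x,y)=Q(v_{xy})=v_{xy}(x)=\sup\{(f(x)-f(y))^2:Q(f)\le1\}\le d(x,y),$$
so that $R_\ce=R$. Truncating $v_{xy}$ to $[0,R_Q(x,y)]$ does not increase $Q$ and keeps the values at $x$ and $y$. Therefore $0\le v_{xy}\le R_Q(x,y)$. It follows that
$$|v_{xy}(z)-v_{xy}(z')|=|Q(v_{xy},v_{zz'})|=|v_{zz'}(x)-v_{zz'}(y)|\le d(z,z'),$$
so potentials are 1-Lipschitz. Since $v_{xy}-v_{zy}-v_{xz}$ is constant, we also have
\begin{equation}\label{green}
v_{xy}(z)=v_{zy}(x)=\tfrac12\big(R_Q(x,y)+R_Q(z,y)-R_Q(x,z)\big).
\end{equation}

The next lemma extends Tetali's formula \cite{Tet} to our spaces. Here $Q=\ce$.

\begin{lemma}\label{hit}
Let $M=\mu(X)$ and $\phi(x)=\int R(x,z)\,d\mu(z)$. For the process $B^\mu$ and $y\ne z$,
\begin{gather}
\Ex_xT_y=2\int v_{xy}\,d\mu=MR(x,y)+\phi(y)-\phi(x)\le2MR(x,y),\label{tetali}\\
\Pr_x(T_y<T_z)=\frac{R(x,z)+R(y,z)-R(x,y)}{2R(y,z)}.\label{three}
\end{gather}
\end{lemma}
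\begin{proof}
Let $h(x)=2\int v_{xy}\,d\mu$. Choose a continuous $k\ge0$ supported in $N_\eps(y)$ with $\int k\,d\mu=1$. Put $w=1-Mk$ and $u=2\int v_{zy}\,w(z)\,d\mu(z)$, an integral of a continuous $\cf$-valued function. As $\int w\,d\mu=0$, the pair $u,w$ satisfies the condition for \eqref{mart}. By \eqref{green}, $\|u-h\|_\infty\le2M\eps$.

Let $\sigma_\eps$ be the hitting time of $\overline{N_\eps(y)}$. Optional stopping gives $\Ex_x\sigma_\eps=u(x)-\Ex_xu(B^\mu_{\sigma_\eps})$. As $\eps\to0$ we have $\sigma_\eps\uparrow T_y$, and the right side tends to $h(x)-h(y)=h(x)$. The rest of \eqref{tetali} follows from \eqref{green} and $v_{xy}\le R(x,y)$.

Write $p=\Pr_x(T_y<T_z)$. The strong Markov property gives $\Ex_xT_y-\Ex_xT_z=(1-p)\Ex_zT_y-p\,\Ex_yT_z$. Substituting \eqref{tetali} yields \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
By Lemma~\ref{appex}, Theorem~\ref{exist} and Corollary~\ref{form}, only the necessity of the condition remains. Suppose that standard Brownian motion $B_n$ on $G_n$ converges to $B$. By Lemma~\ref{hit}, the range of $B$ is almost surely dense. So $X$ is the only Hausdorff limit point of $(G_n)$.

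Suppose that $(G_n)$ is not a metric approximation. By Proposition~\ref{top} there are $p$ and $r$ and, along a subsequence, points $x_n,y_n\to p$ lying in distinct components $C_n,C_n'$ of $G_n\cap\overline{N_r(p)}$. We may assume that $\overline{N_r(p)}\ne X$, and that $C_n\to C$ and $C_n'\to C'$ in the Hausdorff distance. For every $\eps>0$, Go\l\k{a}b's theorem gives
$$\Hm(C)+\Hm(C')\le\liminf\Hm(C_n\cup C'_n)\le\Hm(N_\eps(C\cup C')).$$
Hence $\Hm(C\cap C')=0$.

Started at $x_n$, the process $B_n$ stays in $C_n$ until it leaves $N_r(p)$. By Skorokhod's representation theorem, $B$ started at $p$ almost surely stays in $C$ until it leaves $N_r(p)$. The same holds for $C'$. So $C\cap C'$ contains a connected set of diameter at least $r$, a contradiction.
\end{proof}

\section{Uniqueness}\label{secuniq}

From now until the end of Section~\ref{seccov}, $\mu=\Hm$ unless stated otherwise. The plan is to show that condition (b) of Theorem~\ref{thuniq} forces the form of $Y$ to dominate $\ce$, and that (a) forces equality on a family of functions with dense span.

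\subsection{Useful facts about tame forms}

For a tame form $Q$, each $f\in\cd$ has an \emph{energy measure} $\Gamma(f)$ of total mass $Q(f)$, given by $\int w\,d\Gamma(f)=Q(f,fw)-\frac12Q(f^2,w)$ for $w\in\cd$. For each Borel set $A$, the map $f\mapsto\Gamma(f)(A)^{1/2}$ is a seminorm. Also, $\Gamma(f)$ vanishes on the level sets of $f$ \cite[Theorem 4.3.8]{CF}. Consequently,
\begin{equation}\label{local}
\Gamma(f)=\Gamma(g)\text{ on any Borel set on which $f-g$ is constant.}
\end{equation}
For $Q=\ce$ we have $\int w\,d\Gamma(f)=\lim\int_{G_n}w|f'|^2d\Hm$ by Lemma~\ref{gamma}. In that case $\Gamma(f)\le\Hm$ whenever $f$ is 1-Lipschitz.

For an arc $\gamma$, let $\ell_Q(\gamma)$ be the supremum of $\sum R_Q(x_i,x_{i+1})$ over finite sequences of points in order along $\gamma$. Clearly $\ell_Q(\gamma)\le\ell(\gamma)$. The next lemma localises the resistance inequality to a single arc.

\begin{lemma}\label{slice}
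If $Q$ is tame, $f\in\cd$, and $\gamma$ is an $a$--$b$ arc, then
$$(f(b)-f(a))^2\le\ell_Q(\gamma)\cdot\Gamma(f)(\gamma).$$
\end{lemma}
\begin{proof}
We may assume that $\Delta=f(b)-f(a)>0$. Fix $r>0$ and an integer $k$. Put $\delta=\Delta/k$ and $t_i=f(a)+i\delta$, and let $x_i$ be the first point of $\gamma$ at which $f=t_i$. With $\chi=(1-d(\cdot,\gamma)/r)_+$, define
$$f_i=\min\{(f-t_i)_+,\ \delta\chi\},\qquad0\le i<k .$$
Then $f_i(x_i)=0$ and $f_i(x_{i+1})=\delta$, so $\delta^2\le R_Q(x_i,x_{i+1})Q(f_i)$.

At each point, $f_i$ equals $0$ or $\delta\chi$, or else the point lies in $N_r(\gamma)\cap\{t_i<f<t_{i+1}\}$ and $f_i$ equals $f-t_i$. By \eqref{local}, $\sum_iQ(f_i)\le\Gamma(f)(N_r(\gamma))+k\delta^2Q(\chi)$. The Cauchy--Schwarz inequality now gives
$$\Delta^2=(k\delta)^2\le\ell_Q(\gamma)\Big(\Gamma(f)(N_r(\gamma))+\frac{\Delta^2}{k}Q(\chi)\Big).$$
Let $k\to\infty$, and then $r\to0$.
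\end{proof}

\begin{corollary}\label{dom}
Every tame form satisfies $Q\ge\ce$ on $\cd$. Moreover, $\ell_\ce(\gamma)=\ell(\gamma)$ for every arc $\gamma$.
\end{corollary}
\begin{proof}
For the first claim, divide the inequality of Lemma~\ref{slice} by $\ell(\gamma)$ and sum over disjoint arcs. For the second, take $Q=\ce$ and $f=d(a,\cdot)$. This gives $\ell_\ce(\gamma)\ge d(a,b)^2/\ell(\gamma)\ge2d(a,b)-\ell(\gamma)$. Apply this to the pieces of finer and finer subdivisions of $\gamma$, and sum.
\end{proof}

A \emph{cone} is a function of the form $\min_{i\le k}(c_i+d(x_i,\cdot))$, where $c_i\in\R$ and $x_i\in X$.

\begin{lemma}\label{cones}
Every cone $f$ has $\ce(f)=L$. For every tame form, the cones span a dense subspace of $\cd$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{grow} with $D_0=\{a\}$ and $U=X$. The function $d(a,\cdot)$ has slope $\pm1$ on the tree $D_k$, so $\ce(d(a,\cdot))\ge\ell(D_k)\to L$. Its energy measure is at most $\Hm$, and therefore equals $\Hm$. By \eqref{local}, the same is true of every cone.

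Let $g$ be 1-Lipschitz and $(x_i)$ dense in $X$. The cones $\min_{i\le k}(g(x_i)+d(x_i,\cdot))$ tend to $g$ uniformly and have $Q\le L$. So they tend to $g$ weakly in $\cd$, and $g$ lies in the closed span of the cones. This applies to the constants and to the potentials $v_{xy}$. These span a dense subspace, since a function that is $Q$-orthogonal to all potentials is constant.
\end{proof}

\subsection{The characterisation}

\begin{proof}[Proof of Theorem~\ref{thuniq}]
Let $(\frac12Q,\cd)$ be the Dirichlet form of $Y$ on $L^2(\Hm)$. By \cite[Lemma 1.3.4]{FOT},
$$Q(f)=\sup_{t>0}\frac Lt\,\Ex_\pi\big[(f(Y_t)-f(Y_0))^2\big]=\sup_{\lambda>0}\,2\lambda\int(f-\lambda K_\lambda f)f\,d\Hm,$$
and $\cd$ consists of those $f\in L^2$ for which this is finite. So (a) says exactly that 1-Lipschitz functions belong to $\cd$ and have $Q\le L$. It follows from \eqref{holder} and \eqref{tetali} that $B$ satisfies (a) and (b).

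Conversely, let $Y$ satisfy (a) and (b). We first show that $Q$ is tame. Let $m_{xy}(A)=\Ex_x\int_0^{T_y}\mathbf 1_A(Y_t)\,dt$. For bounded Borel $h$ and $u=K_\lambda h$, Dynkin's formula gives
\begin{equation}\label{dynkin}
u(x)-u(y)=\int(h-\lambda u)\,dm_{xy}.
\end{equation}
Hence $|u(x)-u(y)|\le4L\|h\|_\infty d(x,y)$ by (b). So the resolvent maps into $C(X)$, and since its paths are continuous, $Y$ is a Feller process. The same estimate shows that $\lambda K_\lambda h\to\int h\,d\pi$ uniformly as $\lambda\to0$.

Add \eqref{dynkin} to the same identity with $x$ and $y$ exchanged, and let $\lambda\to0$. We obtain $m_{xy}+m_{yx}=c\Hm$, where $c=(\Ex_xT_y+\Ex_yT_x)/L\le2d(x,y)$. Thus $m_{xy}=g\Hm$ for a Borel function $g$ with $0\le g\le c$. Taking $h=\lambda g$ in \eqref{dynkin}, we find
$$\lambda\int(g-\lambda K_\lambda g)g\,d\Hm=\lambda K_\lambda g(x)-\lambda K_\lambda g(y)\le c .$$
So $g\in\cd$ and $Q(g)\le2c\le4d(x,y)$.

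For $u=K_1h$, equation \eqref{dynkin} now reads $u(x)-u(y)=\frac12Q(u,g)$. Therefore $(u(x)-u(y))^2\le Q(u)\,d(x,y)$. Such functions $u$ are dense in $\cd$, so every element of $\cd$ has a continuous version satisfying this inequality. The form is regular because $\cd$ contains the Lipschitz functions. It is strongly local because $Y$ has continuous paths and infinite lifetime \cite[Theorem 4.5.3]{FOT}. Thus $Q$ is tame.

By Corollary~\ref{dom}, $Q-\ce$ is a non-negative quadratic form on $\cd$. For a cone $f$ we have $L=\ce(f)\le Q(f)\le L$. So $Q-\ce$ vanishes on cones, and hence on their span. By Lemma~\ref{cones} this span is dense in both $\cd$ and $\cf$. As both forms are closed, $(Q,\cd)=(\ce,\cf)$. The resolvents of $Y$ and $B$ therefore agree almost everywhere. On $C(X)$ they agree everywhere, by continuity, and so the processes have the same law.
\end{proof}

The process $t\mapsto B_{2t}$ shows that (a) cannot be omitted. The next example shows that (b) cannot be omitted either, nor replaced by a condition on the behaviour inside edges. The phenomenon is known on the line \cite{LY} and on the stretched Sierpinski gasket \cite{AFK}.

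\begin{example}\label{cantor}
Attach an arc of length $2^{-j}$ to the midpoint of the $j$th gap of the middle-thirds Cantor set in $[0,1]$. The resulting continuum $X$ is graph-like, and no edge meets the Cantor set. Define a second geodesic metric $d'$ by adding the Cantor measure to the length measure of $[0,1]$.

Let $Y$ be the process on $(X,d')$ whose speed measure is the original $\Hm$. By Corollary~\ref{form}, $Y$ is Feller, has continuous paths, is reversible with respect to $\Hm$, and is a standard Brownian motion inside every edge. It satisfies (a), because lengthening arcs decreases the energy. Now consider the Cantor function, extended to be constant on each attached arc. It is Lipschitz for $d'$, so it lies in the domain of the form of $Y$. It is not in $\cf$, as it is not absolutely continuous on $[0,1]$. So $Y$ and $B$ have different laws.
\end{example}

\section{Cover Time}\label{seccov}

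For $A\subseteq X$ let $\tau_A=\sup_{y\in A}T_y$. Since paths are continuous, $\tau_A=\tau_{\overline A}$. We use the function $\phi$ of Lemma~\ref{hit}, with $\mu=\Hm$ and $M=L$.

\subsection{The optimal bound}

For a finite set $V\subseteq X$, let $W(V)$ be the least weight of a spanning tree of the complete graph on $V$, with edge weights $R$. The following is a version of Feige's inequality \cite{Fei}. We give a proof, since the case of equality requires the stopping time itself.

\begin{lemma}\label{feige}
For every finite $V\ni o$ there is an integrable stopping time $\sigma\ge\tau_V$ with $\Ex_o[\sigma-\phi(B_\sigma)]+\phi(o)\le L\,W(V)$.
\end{lemma}
\begin{proof}
Define the \emph{cost} of a time interval $[s,t]$ to be $t-s-\phi(B_t)+\phi(B_s)$. Costs are additive. We use induction on $|V|$, taking $\sigma=0$ when $|V|=1$.

A \emph{step} from $x\in V$ consists of running $B$ from $x$ until it hits $V\sm\{x\}$, at a point $Z$ say. Let $c(x)$ be the expected cost of a step. By \eqref{tetali} and the strong Markov property,
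$$c(x)=L\big(R(x,y)-\Ex_xR(Z,y)\big)\qquad\text{for every }y\in V\sm\{x\}.$$
Fix a spanning tree of weight $W(V)$, and let $y_1,\dots,y_k$ be the neighbours of $x$ in it. Replacing each edge $xy_i$ by $Zy_i$ produces a connected multigraph on $V\sm\{x\}$. Taking expectations, we get $L\,W(V\sm\{x\})\le L\,W(V)-k\,c(x)$. Call $x$ \emph{good} if $k=1$ or $c(x)\ge0$. A good $x$ thus satisfies
$$c(x)+L\,W(V\sm\{x\})\le L\,W(V).$$

Starting from $o$, take steps until a good point $x$ is reached. Leaves are good and are hit almost surely. As $V$ is finite, the number of these steps has finite mean. Each has negative conditional expected cost, so their total expected cost is at most 0. Now take one step from $x$, and then apply the induction hypothesis to $V\sm\{x\}$. All of $V$ has then been visited, at expected cost at most $L\,W(V)$.
\end{proof}

It remains to bound the oscillation of $\phi$.

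\begin{lemma}\label{osc}
For all $o,y\in X$ we have $\phi(y)-\phi(o)\le L^2/4$. If equality holds, then there is an $o$--$y$ arc $I$ of length $L/2$ such that $I\sm\{o\}$ is a component of $X\sm\{o\}$. In that case $R(z,y)=R(z,o)+R(o,y)$ for all $z\notin I$.
\end{lemma}
\begin{proof}
Let $r=R(o,y)$ and $v=v_{oy}$. By \eqref{green},
$$\phi(y)-\phi(o)=rL-2\int(r-v)\,d\Hm .$$
Let $I$ be the initial segment of length $r$ of a geodesic from $y$ to $o$. The function $r-v$ is non-negative and 1-Lipschitz, and it equals $r$ at $y$. So its integral over $I$ is at least $r^2/2$. Hence $\phi(y)-\phi(o)\le r(L-r)\le L^2/4$.

If equality holds, then $r=L/2$, $v=d(y,\cdot)$ on $I$, and $v=r$ outside $I$. By \eqref{green}, $v(z)=r$ means that $R(z,y)=R(z,o)+r$. The end $m\neq y$ of $I$ has $v(m)=r$ and $R(m,y)\le r$, so $m=o$. Finally, $I\sm\{o\}=\{v<r\}$ is open, and it is closed in $X\sm\{o\}$.
\end{proof}

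\begin{proof}[Proof of the first part of Theorem~\ref{thcov}]
Take the trees $D_k$ of Lemma~\ref{grow}, with $D_0=\{o\}$ and $U=X$. Let $V_k$ consist of $o,x_1,\dots,x_k$ and the branch points of $D_k$. Then $W(V_k)\le\ell(D_k)\le L$ and $\tau_{V_k}\uparrow\tau$. The stopping times $\sigma_k$ of Lemma~\ref{feige} satisfy
$$\Ex_o\tau_{V_k}\le\Ex_o\sigma_k\le L^2+\Ex_o\phi(B_{\sigma_k})-\phi(o)\le\tfrac54L^2 .$$
This proves the bound. From the midpoint of an arc, the mean time to reach an end is $L^2/4$, and the mean time to go on to the other end is $L^2$. So the bound is attained.

Suppose that $\Ex_o\tau=\frac54L^2$. Then $\sigma_k\to\tau$ in probability, so $\Ex_o\phi(B_\tau)-\phi(o)=L^2/4$. Thus $B_\tau$ is almost surely a point $y$ for which equality holds in Lemma~\ref{osc}. If there are two such points, then their arcs $I$ use up all the length, and $X$ is an arc with midpoint $o$.

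Otherwise $B_\tau=y$ almost surely for a single point $y$. Pick $z\notin I$. By \eqref{three}, $\Pr_o(T_y<T_z)=R(o,z)/R(y,z)>0$. On this event, all of $I$ is covered at time $T_y<\tau$. But $B_\tau$ is a limit of points that are unvisited at that time, and $y\notin\overline{X\sm I}$. Hence $B_\tau\ne y$ on this event, a contradiction.
\end{proof}

\subsection{Convergence of cover times}

We show that covering a suitable finite set takes almost as long as covering the whole space, uniformly along an approximation.

\begin{lemma}\label{insert}
For every $a$--$b$ arc $\gamma$ and every starting point,
$$\Ex[\tau_\gamma-\tau_{\{a,b\}}]\le L(\ell(\gamma)-R(a,b))\quad\text{and}\quad\Ex[\tau_\gamma-T_a]\le2L\,\ell(\gamma).$$
\end{lemma}
\begin{proof}
Let $x,y,z$ be distinct, and suppose that $x$ is the first of them to be visited. For $y$ to be the last, the process must go from $x$ to $z$ without meeting $y$. It then needs mean time at most $2LR(y,z)$ to reach $y$. By \eqref{three}, and the symmetric argument when $z$ is first,
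$$\Ex\big[(T_y-\tau_{\{x,z\}})_+\big]\le L\big(R(x,y)+R(y,z)-R(x,z)\big).$$
Starting from $\{a,b\}$, insert the points of a dense sequence in $\gamma$ one at a time. Apply this inequality to each new point $y$ and its two current neighbours $x,z$. The right sides telescope, and the first bound follows. For the second, add $\Ex(T_b-T_a)_+\le2LR(a,b)$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thcov}]
Let $\tau^n$ be the cover time of $G_n$. Couple the processes so that $B_n\to B$ locally uniformly, almost surely. If $B_n$ covers $G_n$ by time $t$ for infinitely many $n$, then $B$ covers $X$ by time $t$. So $\liminf\tau^n\ge\tau$.

Fix $\eps>0$. By \eqref{arcs} and Corollary~\ref{dom}, there are finitely many disjoint $a_j$--$b_j$ arcs with $\sum_jR(a_j,b_j)>L-\eps$: subdivide long arcs finely, and shorten the pieces slightly. Let $A$ be the set of their ends. Take shadows in $G_n$, with ends $a_j^n,b_j^n$, and let $A_n$ be the set of these ends.

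The rest of $G_n$ can be added to the shadows as a finite sequence of non-overlapping arcs, each having an end in the part already present. Apply Lemma~\ref{insert} in $G_n$, using the first bound for the shadows and the second for the added arcs. For large $n$, Lemma~\ref{gamma}(iii) gives
$$\Ex[\tau^n-\tau^n_{A_n}]\le2\ell(G_n)\Big(\ell(G_n)-\sum_jR_n(a_j^n,b_j^n)\Big)\le2L\eps .$$

Let $\sigma_n$ be the first time by which $B_n$ has visited $\overline{N_\delta(a)}$ for every $a\in A$. Almost surely, $\sigma_n\le\tau$ for large $n$. From such a ball, the mean time to reach the corresponding point of $A_n$ is at most $2L(\delta+o(1))$ by \eqref{tetali}. Hence
$$\limsup\Ex(\tau^n-\sigma_n)_+\le2L\eps+2L|A|\delta .$$
Letting $\delta\to0$ and then $\eps\to0$, we conclude that $\tau^n\to\tau$ in probability. By the first part of the theorem and the Markov property, $\Pr(\tau^n>\frac52kL^2)\le2^{-k}$ for all $n$ and $k$. So all moments converge.
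\end{proof}

\section{Further properties}\label{further}

\subsection{Spaces of infinite length}

\begin{proof}[Proof of Theorem~\ref{thinf}]
The convergence of $q\circ B_n$ in (i) and (ii) is Theorem~\ref{exist}.

(i) It remains to separate two points $x\ne y$ by a function in $\cf$. Suppose that $X$ is an $\R$-tree. Let $f(z)$ be the distance from $x$ to the projection of $z$ on the $x$--$y$ arc. Along any other arc, $f$ changes by at most the length shared with the $x$--$y$ arc, so $\ce(f)\le d(x,y)$.

Suppose that $X$ is graph-like. By \eqref{basis}, there is a neighbourhood $O$ of $x$ with $y\notin\overline O$ whose frontier is finite and lies in edges. As $X$ is geodesic, edges are locally isometric to intervals. Modify $\mathbf 1_O$ by linear interpolation on short disjoint intervals around the frontier points. The resulting $f$ is locally constant off these intervals, so $\ce_n(f)$ is bounded and $f\in\cf$.

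(ii) If $\widehat X=X$ there is nothing more to prove. Otherwise, take $x\ne y$ with $R(x,y)=0$, and points $x_n,y_n\in G_n$ tending to them. By Lemma~\ref{hit} applied to $G_n$,
$$\Ex_{x_n}T_{y_n}\le2\mu_n(G_n)R_n(x_n,y_n)\to0 .$$
So the laws of $B_n$ from $x_n$ are not tight.

(iii) By compactness, there is a point $p$ all of whose neighbourhoods have infinite length. For $f\in\cf$, the continuous function $u=\lambda K_\lambda f$ satisfies $\int(u-f)^2d\Hm<\infty$. Hence $u(p)=f(p)$, and $q(p)$ is absorbing.

Now fix a graph $G\ni p$ and $s>0$, and let $f=(d(p,\cdot)-s)_+$. For $r<s$, apply Lemma~\ref{grow} with $D_0=G$, $a=p$ and $U=N_r(p)$. This gives a graph $G^r\supseteq G$ with $G^r\sm G\subseteq N_r(p)$ and $\Hm(G^r\sm G)\ge1/r$. Following the added geodesics towards $p$, every new point reaches $G\cap N_r(p)$ within length $r$. So it is within some intrinsic distance $\theta(r)$ of $p$, where $\theta(r)\to0$ as $r\to0$.

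Let $u=K_1f$ for standard Brownian motion on $G^r$. Since $f$ vanishes on $G^r\sm G$, comparing $u$ with $f$ in \eqref{var} gives
$$\ce_{G^r}(u)+2\int_{G^r\sm G}u^2\,d\Hm\le\ell(G).$$
So some new point $z$ has $u(z)^2\le r\ell(G)$. It follows that $u(p)\le\sqrt{r\ell(G)}+\sqrt{\theta(r)\ell(G)}$, which is less than $s$ for small $r$. For such $r$, Brownian motion $B'$ on $G^r$ satisfies
$$\Ex_p\int_0^\infty e^{-t}\,d(p,B'_t)\,dt\le2s .$$

Apply this with $s=1/n$ to the $n$th member of a metric approximation containing $p$. The enlarged graphs still form a metric approximation, and any weak limit of their Brownian motions from $p$ is constant.
\end{proof}

\subsection{Graphs not contained in the space}

The next result allows, for example, approximations of $X$ by polygonal networks that only lie near it.

\begin{proposition}\label{GH}
Let $\Hm(X)=L<\infty$, and let $G_n$ be any graphs with $\ell(G_n)\to L$. Let $\eta_n:G_n\to X$ be continuous maps such that $\sup_{x,y}|d_n(x,y)-d(\eta_nx,\eta_ny)|\to0$ and $\eta_n(G_n)\to X$ in the Hausdorff distance. If $B_n$ is standard Brownian motion on $G_n$, then $\eta_n\circ B_n$ converges to $B$.
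\end{proposition}
\begin{proof}
Write $u_n\to u$ if $\|u_n-u\circ\eta_n\|_\infty\to0$. The proof of Lemma~\ref{shadow} still provides shadows, now with their images under $\eta_n$ approaching the given arc. So Lemma~\ref{gamma}(i) and the inequality in Lemma~\ref{gamma}(ii) remain valid. By \eqref{arcs}, $\liminf\Hm(\eta_n^{-1}U)\ge\Hm(U)$ for every open $U$. As the total masses converge, the images of the length measures tend weakly to $\Hm$.

Call $f\in\cf$ \emph{recoverable} if there are $f_n\to f$ with $\ce_n(f_n)\to\ce(f)$. Let $f$ and $g$ be recoverable. By the parallelogram law,
$$\ce_n(f_n+g_n)+\ce_n(f_n-g_n)\to\ce(f+g)+\ce(f-g).$$
The lower bound of Lemma~\ref{gamma}(ii) applies to each term, so $f\pm g$ are recoverable. Thus the recoverable functions form a subspace, which is closed by a diagonal argument.

A cone on $X$ has energy $L$, and it is a limit of cones on the $G_n$, whose energies are at most $\ell(G_n)$. So cones are recoverable. By Lemma~\ref{cones}, so is every element of $\cf$.

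Now repeat the proof of Theorem~\ref{exist}, using such sequences $f_n$ and $v_n$ in place of the restrictions of $f$ and $v$. Then \eqref{chain} still holds, and shows that $K^n_\lambda f_n\to K_\lambda f$. Hence $K^n_\lambda(f\circ\eta_n)\to K_\lambda f$, and Lemma~\ref{TK} applies.
\end{proof}

\section{Outlook}

One question is left open by Theorem~\ref{thinf}. When $\widehat X\ne X$, the standard Brownian motions $B_n$ converge after projection to $\widehat X$, but we have no geometric criterion for when they converge in $X$ itself along every metric approximation. By part (iii), such a limit must have an absorbing point. For finite speed measures the criterion is given by part (ii).

\end{document}
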